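\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Axisymmetric compressible Navier--Stokes equations]
{A Short Proof of Global Existence for the Axisymmetric Compressible
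Navier--Stokes Equations with Large Data and Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider axisymmetric barotropic flow between two coaxial cylinders, with slip
boundary conditions, constant shear viscosity and bulk viscosity $\rho^\beta$.
We give a short proof of Lei's theorem on the global existence, uniform boundedness
and exponential decay of strong solutions with large data and vacuum. The proof
works for all $\beta>1$, where the original one needs $\beta>4/3$. The density
bound comes from the basic energy identity, two Hoff-type estimates and one
interpolation inequality. It uses no Green's function, conformal map or
singular-integral commutator, and no preliminary higher integrability of the
density or the velocity.
\end{abstract}

\maketitle

\section{Introduction and main results}

The density $\rho\ge0$ and the velocity $u$ of a viscous barotropic fluid in three
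dimensions obey
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)-\mu\Delta u-\na((\mu+\lambda)\div u)+\na P=0.
\end{cases}
\end{equation}
Throughout, $\mu>0$ is a constant, $P=\rho^\gamma$ and $\lambda=\rho^\beta$.
Positive constant factors in $P$ and $\lambda$ would change nothing below.
We prescribe
\begin{equation}\label{ic}
\rho|_{t=0}=\rho_0,\qquad \rho u|_{t=0}=\rho_0u_0,
\end{equation}
and the slip conditions
\begin{equation}\label{bc}
u\cdot n=0,\qquad \curl u\times n=-Ku\qquad\text{on }\p\Omega .
\end{equation}
Here $n$ is the outer unit normal and $K$ is a symmetric matrix field. As usual, the
second condition is an equality of tangential components.

The large-data theory of this model began in two dimensions with Vaigant--Kazhikhov
\cite{VK}, who assumed $\beta>3$. Jiu--Wang--Xin \cite{JWX} admitted vacuum, and
Huang--Li \cite{HL} lowered the threshold to $\beta>4/3$. In that range, bounded
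planar domains were treated by Fan--Li--Li \cite{FLL}, time-uniform bounds by
Fan--Li--Wang \cite{FLW}, and domains with holes by Fan--Jiang--Li \cite{FJL}.
Lei \cite{Lei} then obtained the corresponding theorem for three-dimensional
axisymmetric flow away from the axis. Recently Fan--Jiang--Li--L\"u
\cite{FJLL1,FJLL2} covered, in the plane, every $\beta>1$ and some nearly linear
laws; see also Wang--Zhang \cite{WZ}. The endpoint $\beta=1$ was reached on
$\mathbb R^2$ by Li--Liang--Ye \cite{LLY} and on $\T^2$ by Fan--Huang--Lei \cite{FHL}.

Our purpose is to give a simple proof of the main theorem of \cite{Lei}. In
cylindrical coordinates $(r,\theta,z)$, with frame $e_r,e_\theta,e_z$, let
\[
\Omega=\{(x_1,x_2):1<r<2\}\times\T,\qquad \T=\mathbb R/\mathbb Z .
\]
A scalar, vector or matrix field is \emph{axisymmetric} if its components in this
frame do not depend on $\theta$. We write $\int f=\int_\Omega f\,dx$,
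$\ol f=|\Omega|^{-1}\int f$, $\|f\|_p=\|f\|_{L^p(\Omega)}$,
$\dot u=u_t+u\cdot\na u$, and
\begin{gather*}
\cT=\{v\in H^1(\Omega;\mathbb R^3): v\text{ is axisymmetric},\ v\cdot n=0
\text{ on }\p\Omega\},\\
\cH=\{h_1r^{-1}e_\theta+h_2e_z:\ h_1,h_2\in\mathbb R\}.
\end{gather*}
The fields in $\cH$ have zero divergence and zero curl, so only the boundary can
damp them. It does so when
\begin{equation}\label{nd}
\int_{\p\Omega}Kh\cdot h\,dS>0\qquad\text{for all }h\in\cH\setminus\{0\}.
\end{equation}

\begin{definition}
An \emph{axisymmetric strong solution} is an axisymmetric pair $(\rho,u)$, with
$\rho\ge0$, such that the derivatives in \eqref{ns} are locally integrable,
\eqref{ns} holds almost everywhere, and \eqref{ic}, \eqref{bc} hold in the sense
of traces.
\end{definition}

\begin{theorem}\label{main}
Let $\beta>1$, $\gamma>1$, $q>2$, and let $K$ be smooth, axisymmetric, symmetric and
positive semi-definite. Let $0\le\rho_0\in W^{1,q}$ be axisymmetric with
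$\ol{\rho_0}>0$, and let $u_0\in\cT$. Then \eqref{ns}--\eqref{bc} has a unique
axisymmetric strong solution on $\Omega\times(0,\infty)$ such that, for all $T<\infty$,
\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];W^{1,q}),\quad \rho_t\in L^\infty(0,T;L^2),\\
u\in L^\infty(0,T;H^1)\cap L^{(q+1)/q}(0,T;W^{2,q}),\\
\sqrt t\,u\in L^2(0,T;W^{2,q})\cap L^\infty(0,T;H^2),\quad
\sqrt t\,u_t\in L^2(0,T;H^1),\\
\rho u\in C([0,T];L^2),\quad \sqrt\rho\,u_t\in L^2(\Omega\times(0,T)).
\end{cases}
\end{equation}
It has the following further properties.

1) (Uniform boundedness) We have
\begin{equation}\label{up}
\sup_{t\ge0}\|\rho(t)\|_\infty\le C,
\end{equation}
where $C$ depends only on $\mu,\beta,\gamma,K,\|\rho_0\|_\infty,\|u_0\|_{H^1}$, and
also on $\ol{\rho_0}$ if \eqref{nd} fails.

2) (Exponential decay) If \eqref{nd} holds, then for every $p\in[1,\infty)$
\begin{equation}\label{decay}
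\|\rho(t)-\ol{\rho_0}\|_p+\|\na u(t)\|_p\le Ce^{-\alpha_0t}\qquad(t\ge1),
\end{equation}
where $C,\alpha_0>0$ depend only on
$p,\mu,\beta,\gamma,K,\|\rho_0\|_\infty,\|u_0\|_{H^1}$ and $\ol{\rho_0}$.
\end{theorem}

Two remarks relate this statement to \cite[Theorem 1.1]{Lei}.

\begin{remark}
The hypotheses there are $\beta>4/3$, $q>3$, $K\ge0$, and $K+2D(n)>0$ on a set
$\Sigma\subset\p\Omega$ of positive measure, where $D(n)$ is the symmetric part of
$\na n$. The proof there also uses $K+2D(n)\ge0$ on all of $\p\Omega$, through
\cite[Lemma 2.7]{Lei}. These conditions imply \eqref{nd}. Indeed, for $h\in\cH$ the
quantity $D(n)h\cdot h$ equals $-h_1^2$ at $r=1$ and $h_1^2/8$ at $r=2$. If $Kh=0$ on
$\p\Omega$, the inner cylinder forces $h_1=0$, and then $\Sigma$ forces $h_2=0$.

If only the printed hypotheses are imposed, Theorem \ref{main} still gives
existence, uniqueness and \eqref{up}, while \eqref{decay} holds for all data exactly
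when \eqref{nd} does. For if \eqref{nd} fails, then $Kh=0$ on $\p\Omega$ for some
$h\in\cH$ with $h_1\neq0$, and
\[
u=h,\qquad \frac{\gamma}{\gamma-1}\rho^{\gamma-1}=h_1^2\Big(1-\frac1{2r^2}\Big)
\]
is a steady solution with $\na u\ne0$. The matrix $K=I-e_\theta\otimes e_\theta$ is an
example. Such steady circulations are known in planar annuli \cite{FJL}.
\end{remark}

\begin{remark}
The dependence of the constants in \eqref{decay} on $\ol{\rho_0}$ is not displayed in
\cite{Lei}, but it cannot be avoided. Take $u_0=0$ and $\max\rho_0=1$, with $\rho_0$
vanishing on half of $\Omega$ and $\ol{\rho_0}$ small. The energy identity gives
$\int_0^t\|\div u\|_1\,ds\le C(t\ol{\rho_0})^{1/2}$. So at time $t=c/\ol{\rho_0}$ the
vacuum still fills a quarter of $\Omega$, and
$\|\rho(t)-\ol{\rho_0}\|_1\ge|\Omega|\ol{\rho_0}/4$. In the excluded case
$\rho_0\equiv0$, the only solution under \eqref{nd} is $(0,0)$.
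\end{remark}

Let us describe the method. Along particle paths,
\begin{equation}\label{path}
\frac{d}{dt}\Theta(\rho)+P=-G,\qquad
\Theta(\rho)=2\mu\log\rho+\frac{\rho^\beta}{\beta},\qquad G=(2\mu+\lambda)\div u-P .
\end{equation}
If $R$ is the maximum of the density, it therefore suffices to bound
$\int_s^t\|G\|_\infty$ by $o(R^\beta)+o(R^\gamma)(t-s)$. In \cite{Lei}, following
\cite{HL,FLL,FLW}, one first proves time-uniform $L^p$ bounds for $\rho$ and a bound for
$\int\rho|u|^{2+\kappa}$ with small $\kappa>0$. One then represents $G$ through a
conformally transplanted Green's function and estimates a singular commutator.

The closest earlier argument to ours is that of Fan--Jiang--Li--L\"u \cite{FJLL1}.
They interpolate $\|G\|_\infty$ between logarithmic forms of the two estimates of Hoff
\cite{Hoff}, the first of which goes back, for this model, to \cite{HL}. We use the same
mechanism and claim no priority for it. Their proof still begins with higher moments of
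the density, obtained from a transport commutator and Trudinger's inequality, and it
tracks the growth in $p$ of elliptic constants. The time-uniform version, as presented
in \cite{WZ}, adds a space-time estimate for the pressure and a doubling argument.
None of these steps is needed here, for three reasons.

First, we add the constant $\Lambda=R^{(\gamma-\beta)_+}$ to the first Hoff functional.
The basic energy then controls every pressure term. The price is a term of size
$R^{1+\ep}\Lambda\,(t-s)$ in $\int_s^t\|G\|_\infty$, which is $o(R^\gamma)(t-s)$ because
$\beta>1$ and $\gamma>1$. A smaller shift of this kind appears in \cite{LLY}, in
combination with density moments.

Second, we put both Hoff estimates into one functional. Its time weight is measured by
the solution itself, so the initial layer needs no separate argument. A single
inequality, Lemma \ref{key}, then closes both this functional and \eqref{path}.

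Third, we differentiate along the meridional part of the flow only. This preserves
tangency to $\p\Omega$, so there is no boundary integral to estimate.

The argument does not reach the borderline viscosity laws of \cite{FJLL1,LLY,FHL}, and
we do not revisit the companion results of \cite{Lei} on weak solutions and on the
growth of $\na\rho$.

Section 2 lists the standard tools. Section 3 proves the density bound. Section 4
derives the decay and the higher order estimates, and Section 5 completes the proof of
Theorem \ref{main}.

\section{Preliminaries}

We start from the classical local theory \cite{So,SS}, in the form used for this
system in \cite{FLL,Lei}. Axisymmetry is preserved because the solution is unique.

\begin{lemma}\label{local}
Let $(\rho_0,u_0)\in H^2$ be axisymmetric, let $\inf\rho_0>0$, and let $u_0$ satisfy
\eqref{bc}. Then \eqref{ns}--\eqref{bc} has a unique solution on some interval
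$[0,T]$. It is axisymmetric, and
\begin{equation}\label{reg}
\inf\rho>0,\quad (\rho,u)\in C([0,T];H^2),\quad u\in L^2(0,T;H^3),\quad
u_t\in L^2(0,T;H^1).
\end{equation}
The time $T$ depends on the data only through upper bounds for
$\|(\rho_0,u_0)\|_{H^2}$ and $1/\inf\rho_0$.
\end{lemma}

Since $1<r<2$, the norms of an axisymmetric field are equivalent to those of its
components on the strip $S=(1,2)\times\T$. So the planar Sobolev and
Gagliardo--Nirenberg inequalities \cite{GT,Ni} apply.

\begin{lemma}
For axisymmetric $f$, $2\le p<\infty$ and $q>2$,
\begin{equation}\label{sob}
\|f\|_p\le C\sqrt p\,\|f\|_{H^1},\qquad \|f\|_4^2\le C\|f\|_2\|f\|_{H^1},\qquad
\|f\|_\infty\le C_q\|f\|_{W^{1,q}} .
\end{equation}
If $f$ is scalar and $0<\eta\le1/3$, then
\begin{equation}\label{gn}
\|f-\ol f\|_\infty\le C_\eta\big(\|f\|_2\|\na f\|_4^2\big)^\eta\|\na f\|_2^{1-3\eta}.
\end{equation}
\end{lemma}

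Here \eqref{gn} is the inequality
$\|f-\ol f\|_\infty\le C\|f\|_2^\eta\|\na f\|_p^{1-\eta}$, where
$\frac1p=\frac12-\frac{\eta}{2(1-\eta)}$, followed by H\"older's inequality between
$L^2$ and $L^4$.

We also use the standard div--curl and Neumann estimates; see \cite{vW} and, for
compact manifolds with boundary, \cite{Sch}.

\begin{lemma}
Let $1<p<\infty$ and $k\in\{0,1\}$. If $v\cdot n=0$ or $v\times n=0$ on $\p\Omega$, then
\begin{equation}\label{dc}
\|v\|_{W^{k+1,p}}\le C\big(\|\div v\|_{W^{k,p}}+\|\curl v\|_{W^{k,p}}+\|v\|_p\big).
\end{equation}
If $\int\na f\cdot\na\zeta=\int g\cdot\na\zeta$ for all smooth $\zeta$ on $\ol\Omega$, then
\begin{equation}\label{neu}
\|\na f\|_{W^{k,p}}\le C\|g\|_{W^{k,p}} .
\end{equation}
\end{lemma}

Put $\nu=2\mu+\rho^\beta$. The viscous terms correspond to the symmetric forms
\[
a(v,\phi)=\mu\int\curl v\cdot\curl\phi+\mu\int_{\p\Omega}Kv\cdot\phi\,dS,\qquad
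Q(v,\phi)=\int\nu\div v\div\phi+a(v,\phi).
\]
We abbreviate $Q(v)=Q(v,v)$.

\begin{lemma}\label{coer}
Let $\rho\ge0$ be bounded, with $\ol\rho>0$. For $v\in\cT$,
\begin{equation}\label{co}
\|v\|_{H^1}^2\le C\Big(Q(v)+\int\rho|v|^2\Big),
\end{equation}
where $C$ depends only on $\mu$, $\gamma$ and upper bounds for $\|\rho\|_\gamma$ and
$1/\ol\rho$. If \eqref{nd} holds, then $\|v\|_{H^1}^2\le C(\mu,K)\,Q(v)$.
\end{lemma}

\begin{proof}
Suppose that $v\in\cT$ has zero divergence and curl. Then $rv_\theta$ is constant, and
$v_re_r+v_ze_z=\na\psi+h_2e_z$ with $\Delta\psi=0$ and $\p_n\psi=0$. Hence $v\in\cH$.
For general $v\in\cT$, let $h$ be its $L^2$ projection onto $\cH$. By \eqref{dc} and
compactness,
\[
\|v-h\|_{H^1}^2\le C\big(\|\div v\|_2^2+\|\curl v\|_2^2\big)\le CQ(v).
\]
At every point $|h|^2$ is comparable to $h_1^2+h_2^2$. Therefore
\[
\ol\rho\,\|h\|_{H^1}^2\le C\int\rho|h|^2\le C\int\rho|v|^2+C\|\rho\|_\gamma\|v-h\|_{H^1}^2,
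\]
which gives \eqref{co}. Under \eqref{nd} we use instead
$\|h\|_{H^1}^2\le Ca(h,h)\le Ca(v,v)+C\|v-h\|_{H^1}^2$.
\end{proof}

The last tool is a version of the Beale--Kato--Majda inequality \cite{BKM,CL}. It is
used only after the density has been bounded.

\begin{lemma}\label{bkm}
For $q>2$ and $u\in\cT\cap W^{2,q}$,
\[
\|\na u\|_\infty\le C_q\,m\log(e+\|u\|_{W^{2,q}}),\qquad
m=1+\|u\|_\infty+\|\div u\|_\infty+\|\curl u\|_\infty .
\]
\end{lemma}

\begin{proof}
The $r$ and $z$ components of $\curl u$ give $|\na u_\theta|\le Cm$. Extend $u_r$ oddly and
$u_z$ evenly across $r=1$. Since $u_r=0$ on $\p S$, this yields a Lipschitz field on a flat
two-dimensional torus, with planar divergence and curl bounded by $Cm$. Let $g$ be a first
derivative of $u_r$ or $u_z$. The Calder\'on--Zygmund inequality gives $\|g\|_p\le Cpm$ for
$p\ge2$. Averaging over squares of side $\ell$ in $S$ and using Morrey's inequality, we get
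\[
\|g\|_\infty\le C\ell^{-2/p}pm+C\ell^{1-2/q}\|u\|_{W^{2,q}} .
\]
Choose $\ell^{1-2/q}=(e+\|u\|_{W^{2,q}})^{-1}$ and $p=2\log(1/\ell)$.
\end{proof}

\section{A Priori Estimates (I): Upper Bound of the Density}

In this section and the next, $(\rho,u)$ is an axisymmetric solution on $[0,T]$ with the
regularity \eqref{reg}. In this section the positive constants $c$ and $C$ have the
dependence stated after \eqref{up}. In particular they do not depend on $T$ or on
$\inf\rho$. The letter $M$ denotes exponents $M\ge1$ that depend only on $\beta$ and
$\gamma$. All of these may change from line to line.

With $\omega=\curl u$ and $G=\nu\div u-P$, the momentum equation reads
\begin{equation}\label{mom}
\rho\dot u=\na G-\mu\curl\omega .
\end{equation}
By \eqref{bc}, its weak form is
\begin{equation}\label{weak}
\int\rho\dot u\cdot\phi+\int G\div\phi+a(u,\phi)=0\qquad(\phi\in\cT).
\end{equation}

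Introduce the meridional velocity and the derivative along it:
\[
b=u_re_r+u_ze_z,\qquad D_t=\p_t+b\cdot\na,\qquad w=D_tu .
\]
The operator $D_t$ annihilates $e_r,e_\theta,e_z$, and $u_r=0$ on $\p\Omega$. Hence
\emph{$D_t$ maps axisymmetric tangent fields to axisymmetric tangent fields}. In
particular $w\in\cT$ for almost every $t$. Moreover
\begin{equation}\label{Gam}
\dot u=w+\Gamma,\qquad \Gamma=\frac{u_\theta}r\,e_z\times u,\qquad
|\Gamma|\le|u|^2,\qquad |D_t\Gamma|\le C(|u||w|+|u|^3).
\end{equation}
Since $\div b=\div u$ and $D_t\rho=-\rho\div u$, we have
\begin{equation}\label{tr}
\begin{gathered}
\frac d{dt}\int f=\int(D_tf+f\div u),\qquad \frac d{dt}\int\rho f=\int\rho D_tf,\\
D_t\nu=-\beta\rho^\beta\div u,\qquad D_tP=-\gamma P\div u .
\end{gathered}
\end{equation}

Extend $K$ smoothly and axisymmetrically to $\ol\Omega$, and extend $n$ as $(2r-3)e_r$.
The boundary term in $a(v,\phi)$ equals $\mu\int\div((Kv\cdot\phi)n)$. Thus $a(v,\phi)$ is
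the volume integral of a bilinear expression in $(v,\na v)$ and $(\phi,\na\phi)$ with
smooth coefficients. Write $|v|_1=|v|+|\na v|$. From
$D_t\p_iv=\p_iD_tv-\p_ib\cdot\na v$ and $|b|_1\le C|u|_1$ we obtain
\begin{equation}\label{comm}
\begin{aligned}
D_t\div v&=\div D_tv+O(|u|_1|v|_1),\\
\frac d{dt}a(v,\phi)&=a(D_tv,\phi)+a(v,D_t\phi)+O\Big(\int|u|_1|v|_1|\phi|_1\Big).
\end{aligned}
\end{equation}

We shall work with the constants
\[
R=2+\sup_{\Omega\times[0,T]}\rho,\qquad \Lambda=R^{(\gamma-\beta)_+},
\]
for which $P\le C\Lambda\nu$, and with the functions of time
\[
\cD=Q(u),\qquad A=\|\sqrt\rho\,w\|_2,\qquad B=\|w\|_{H^1},\qquad X=\|V\|_\infty .
\]
Here $V=(G,\omega_r,\omega_\theta,\omega_z)$ is a list of four axisymmetric scalars. Note that
\begin{equation}\label{divu}
|\div u|+|\omega|\le C(|V|+\Lambda).
\end{equation}

\begin{lemma}\label{energy}
We have
\begin{equation}\label{en}
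\sup_{[0,T]}\int(\rho|u|^2+P)+\int_0^T\cD\,dt\le C,\qquad
\|u\|_{H^1}^2+\|\sqrt\rho\,\Gamma\|_2\le C(1+\cD).
\end{equation}
There is a constant $C_0$, with the same dependence as $C$, such that
\begin{equation}\label{Y}
Y:=\frac12\cD-\int P\div u+C_0\Lambda\qquad\text{satisfies}\qquad
\frac14\cD+\Lambda\le Y\le C(\cD+\Lambda).
\end{equation}
\end{lemma}

\begin{proof}
Taking $\phi=u$ in \eqref{weak} gives
\begin{equation}\label{id}
\frac d{dt}\int\Big(\frac12\rho|u|^2+\frac P{\gamma-1}\Big)+\cD=0 .
\end{equation}
The mass is conserved, so Lemma \ref{coer} bounds $\|u\|_{H^1}$. H\"older's inequality
and \eqref{sob} give $\int\rho|u|^4\le C\|\rho\|_\gamma\|u\|_{H^1}^4$. This proves
\eqref{en}. Finally,
\begin{equation}\label{Pnu}
\int\frac{P^2}\nu\le C\Lambda\int P\le C\Lambda ,
\end{equation}
so $|\int P\div u|\le\frac14\cD+C\Lambda$, and \eqref{Y} follows.
\end{proof}

In particular $Y\ge1$ and $1+\cD\le CY$. We use these two facts without comment.

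\begin{lemma}\label{flux}
For $1<p<\infty$ and $k\in\{0,1\}$,
\begin{equation}\label{ell}
\|\na V\|_{W^{k,p}}\le C_p\big(\|\rho\dot u\|_{W^{k,p}}+\|u\|_{W^{k+1,p}}\big).
\end{equation}
Moreover,
\begin{gather}
\|V\|_2^2\le CR^\beta Y,\qquad \|\na V\|_2\le CR^{1/2}(A+Y),\qquad
|\ol V|\le C(R^{\beta-1}\cD+Y),\label{V}\\
\|u\|_{W^{1,4}}^4\le CR^MY(A+Y)^2 .\label{L4}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{bc}, the field $\tilde\omega=\omega-(Ku)\times n$ satisfies
$\tilde\omega\times n=0$ on $\p\Omega$. So $\curl\tilde\omega$ is orthogonal to gradients.
Equation \eqref{mom} becomes
\[
\na G-\mu\curl\tilde\omega=\rho\dot u+\mu\curl((Ku)\times n).
\]
Hence \eqref{neu} bounds $\na G$, and therefore $\curl\tilde\omega$, by the right side of
\eqref{ell}. Since $\div\tilde\omega=-\div((Ku)\times n)$, applying \eqref{dc} to
$\tilde\omega$ proves \eqref{ell}.

By \eqref{Pnu}, $\int G^2/\nu\le CY$, which gives the first bound in \eqref{V}. The second
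follows from \eqref{ell} and \eqref{en}. For the third, $\int\div u=0$ gives
\[
\Big|\int G\Big|=\Big|\int\rho^\beta\div u-\int P\Big|
\le\Big(R^{\beta-1}\cD\int\rho\Big)^{1/2}+C,
\]
while $\|\omega\|_2\le CY$. Finally, \eqref{dc}, \eqref{divu} and \eqref{sob} yield
\[
\|u\|_{W^{1,4}}^4\le C\big(\|V\|_2^2\|V\|_{H^1}^2+\Lambda^4+Y^2\big).
\]
This implies \eqref{L4}, by \eqref{V} and $\Lambda^4\le R^\gamma Y^3$.
\end{proof}

Next come the two Hoff-type estimates. The powers of $R$ matter only in the first.

\begin{lemma}\label{hoff}
For almost every $t$,
\begin{align}
Y'+\tfrac12A^2&\le C(X+Y)(1+\cD),\label{H1}\\
(A^2)'+cB^2&\le CR^MY(A+Y)^2.\label{H2}
\end{align}
\end{lemma}

\begin{proof}
Differentiate $Y=\int(\frac12\nu(\div u)^2-P\div u)+\frac12a(u,u)+C_0\Lambda$ by
\eqref{tr} and \eqref{comm}:
\[
Y'=\int G\div w+a(u,w)
+O\Big(\int|G||u|_1^2+\nu|\div u|^3+P(\div u)^2+|u|_1^3\Big).
\]
By \eqref{weak} with $\phi=w$ and by \eqref{en}, the first two terms add up to
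\[
-A^2-\int\rho\Gamma\cdot w\le-\tfrac12A^2+C(1+\cD)^2 .
\]
Since $\nu|\div u|\le X+P$ and $\int P(\div u)^2\le C\Lambda\cD$, the first three error
terms are at most $C(X+\Lambda)(1+\cD)$. By \eqref{dc} and \eqref{divu}, the last one satisfies
\[
\int|u|_1^3\le C\big(\|\div u\|_3^3+\|\omega\|_3^3+\|u\|_3^3\big)
\le C(X+\Lambda)(1+\cD)+C(1+\cD)^{3/2}.
\]
This proves \eqref{H1}.

For \eqref{H2}, fix a smooth $\phi\in\cT$ independent of $t$, so that
$D_t\phi=b\cdot\na\phi\in\cT$. Differentiate \eqref{weak} in time by \eqref{tr} and
\eqref{comm}, and subtract \eqref{weak} with the test field $D_t\phi$. The result is
\[
\frac d{dt}\int\rho w\cdot\phi-\int\rho w\cdot D_t\phi+\int D_tG\div\phi+a(w,\phi)
=-\int\rho D_t\Gamma\cdot\phi+O\Big(\int(|G|+|u|_1)|u|_1|\phi|_1\Big).
\]
Now $D_tG=\nu\div w+O(\nu|u|_1^2+P|u|_1)$ and $|G|\le C\nu|u|_1+P$. Using also
\eqref{Gam}, we find
\begin{equation}\label{weq}
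\frac d{dt}\int\rho w\cdot\phi-\int\rho w\cdot(b\cdot\na\phi)+Q(w,\phi)=\cR(\phi),
\end{equation}
where, by \eqref{sob} and \eqref{L4},
\[
|\cR(\phi)|\le CR^M\big(\|u\|_{W^{1,4}}^2+Y^{1/2}A+Y^{3/2}\big)\|\phi\|_{H^1}
\le CR^MY^{1/2}(A+Y)\|\phi\|_{H^1}.
\]
By density, \eqref{weq} holds for all $\phi\in\cT$. Together with \eqref{reg}, it shows
that $w\in L^2(0,T;\cT)\cap H^1(0,T;\cT')$. So $A^2$ is absolutely continuous, and
\[
(A^2)'=2\langle(\rho w)_t,w\rangle-\int\rho_t|w|^2=2\cR(w)-2Q(w),
\]
the transport terms cancelling because $\rho_t=-\div(\rho b)$. Since
$B^2\le C(Q(w)+A^2)$ by Lemma \ref{coer}, Young's inequality gives \eqref{H2}.
\end{proof}

We now merge the two estimates. Define
\[
\sigma(t)=\min\Big\{1,\int_0^tY\,ds\Big\},\qquad Z=Y^2+\sigma A^2,
\]
and, for a parameter $\delta\in(0,1]$,
\[
\Phi=\log Y+\delta\log Z\ge0,\qquad U=\frac{A^2}Y+\delta\frac{\sigma B^2}Z .
\]
Note that $\sigma\ge\min\{1,t\}$ and $0\le\sigma'\le Y$.

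\begin{lemma}\label{merge}
One can choose $\delta=cR^{-M}$ so that
\begin{equation}\label{Phi}
\Phi'+cU\le C\Big(1+\frac XY\Big)(1+\cD).
\end{equation}
\end{lemma}

\begin{proof}
Insert Lemma \ref{hoff} into $Z'=2YY'+\sigma'A^2+\sigma(A^2)'$ and divide by $Z\ge Y^2$.
Since $Y\le CR^\gamma(1+\cD)$, this gives
\[
(\log Z)'+c\frac{\sigma B^2}Z\le C\Big(1+\frac XY\Big)(1+\cD)
+C_1R^{M}\Big(\frac{A^2}Y+1+\cD\Big)
\]
for some $C_1\ge1$. Multiply by $\delta=(4C_1R^M)^{-1}$ and add \eqref{H1} divided by $Y$.
\end{proof}

Fix this $\delta$ from now on. The quantity to be bounded is
\[
N=R^\beta+\sup_{[0,T]}\log Y .
\]
The next lemma is the only place where $\|G\|_\infty$ is estimated in this section.

\begin{lemma}\label{key}
For all $\ep,\tau\in(0,\frac12)$ and almost every $t$,
\begin{equation}\label{X}
X\le\tau U+C_{\ep,\tau}R\Big(\frac N\sigma\Big)^{\ep}Y+CR^{\beta-1}\cD .
\end{equation}
\end{lemma}

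\begin{proof}
Put $W=U+Y$ and $k=(Y/\delta\sigma)^{1/2}\ge1$. We have $A^2\le YU$ and $Z\le YW$. Hence
\begin{equation}\label{AB}
A+Y\le2(YW)^{1/2}\le2W,\qquad \frac Bk\le\Big(\frac{UZ}Y\Big)^{1/2}\le W .
\end{equation}
We first bound $\|\rho w\|_4$, optimizing a Sobolev exponent in the manner of Desjardins
\cite{De}. Let $p=4+\log k$ and $s=\frac12+\frac1{p-2}$. Then
$\frac14=\frac{1-s}2+\frac sp$ and $k^s\le e\sqrt k$. By \eqref{sob} and \eqref{AB},
\[
\|\rho w\|_4\le\|\rho w\|_2^{1-s}\|\rho w\|_p^s
\le CR\sqrt p\,k^sA^{1-s}(B/k)^s\le CR\sqrt{pk}\,W .
\]
Since $\log Y\le N$ and $R\le N$, we have $p\le CN\sigma^{-1/2}$, and so
$pk\le CN^MY^{1/2}/\sigma$. Also $\|\rho\Gamma\|_4+\|u\|_{W^{1,4}}\le CR^MW$, by
\eqref{en} and \eqref{L4}. Thus \eqref{ell}, \eqref{V} and \eqref{AB} give
\[
\|V\|_2\|\na V\|_4^2\le C\frac{N^M}\sigma YW^2,\qquad \|\na V\|_2\le C(RYW)^{1/2}.
\]
Substituting in \eqref{gn} and using Young's inequality, we obtain
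\[
\|V-\ol V\|_\infty
\le C_\eta\Big(\frac{N^M}\sigma\Big)^{\eta}(RY)^{\frac{1-\eta}2}W^{\frac{1+\eta}2}
\le\tau W+C_{\eta,\tau}\Big(\frac{N^M}\sigma\Big)^{\frac{2\eta}{1-\eta}}RY .
\]
Choose $\eta$ with $2M\eta/(1-\eta)\le\ep$, and add the bound for $|\ol V|$ in \eqref{V}.
\end{proof}

\begin{proposition}\label{bound}
We have
\begin{equation}\label{low}
\sup_{[0,T]}\big(\|\rho\|_\infty+Y+\|u\|_{H^1}+\sigma A^2\big)\le C,\qquad
\int_0^T(A^2+\sigma B^2)\,dt\le C(1+T).
\end{equation}
\end{proposition}

\begin{proof}
Since $\beta,\gamma>1$, the number $\gamma_0=1+(\gamma-\beta)_+$ is smaller than $\gamma$.
Fix $\ep\in(0,\frac12)$ with
\begin{equation}\label{eps}
\frac1\beta+\ep<1,\qquad \gamma_0+\beta\ep<\gamma,
\end{equation}
and set $L=RN^\ep+R^{\beta-1}$.

\emph{Step 1: the integral of $X$.} Insert \eqref{X} into \eqref{Phi}, with $\tau$ so
small that the term $\tau U$ is absorbed. From $Z\le Y^2(1+U)$ and \eqref{Y} we also get
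$\Phi\le3\log Y+U\le C(R+\cD+U)$. Therefore
\begin{equation}\label{damp}
\Phi'+c(\Phi+U)\le Cg,\qquad g=RN^\ep\sigma^{-\ep}(1+\cD)+R^{\beta-1}\cD .
\end{equation}
The weight $\sigma^{-\ep}$ is harmless, because $\sigma'=Y$ where $\sigma<1$, and so
\[
\int_{\{\sigma<1\}}\sigma^{-\ep}Y\,dt\le\frac1{1-\ep}.
\]
Hence \eqref{en} and \eqref{Y} give, for $0\le t_1<t_2\le T$,
\[
\int_{t_1}^{t_2}g\,dt\le CL+CRN^\ep(t_2-t_1),\qquad
\int_{t_1}^{t_2}\sigma^{-\ep}Y\,dt\le C+C\Lambda(t_2-t_1).
\]
Since $\sigma(0)=0$, we have $\Phi(0)\le3\log Y(0)\le CR$. The integral of $g$ over an
interval of length at most one is bounded by $CL$. So \eqref{damp} yields
\begin{equation}\label{PhiL}
\sup_{[0,T]}\Phi\le CL,\qquad \int_{t_1}^{t_2}U\,dt\le CL+CRN^\ep(t_2-t_1).
\end{equation}
Integrating \eqref{X} and using $R\Lambda=R^{\gamma_0}$, we conclude that
\begin{equation}\label{intX}
\int_{t_1}^{t_2}X\,dt\le CL+C_2R^{\gamma_0}N^\ep(t_2-t_1).
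\end{equation}

\emph{Step 2: the density.} We argue as in Zlotnik's lemma \cite{Zl}. Let
\[
\rho_*=\max\big\{1,\ \|\rho_0\|_\infty,\ (C_2R^{\gamma_0}N^\ep)^{1/\gamma}\big\}.
\]
Suppose that $\rho>\rho_*$ at time $t_2$ on some particle path. Let $t_1<t_2$ be the last
earlier time at which $\rho=\rho_*$ on that path. Between these times
$P\ge C_2R^{\gamma_0}N^\ep$. Then \eqref{path} and \eqref{intX} give
$\Theta(\rho)\le\Theta(\rho_*)+CL$ at time $t_2$. Consequently
$R^\beta\le C(\rho_*^\beta+L)$. Add the bound $\log Y\le\Phi\le CL$ and use
$R\le N^{1/\beta}$:
\[
N\le C\big(N^{(\gamma_0+\beta\ep)/\gamma}+N^{1/\beta+\ep}+N^{1-1/\beta}\big).
\]
By \eqref{eps} all three exponents are less than one, so $N\le C$. Thus $R$, $Y$,
$1/\delta$ and $L$ are bounded. Then \eqref{PhiL} bounds $Z$ and gives \eqref{low}.
\end{proof}

\section{A Priori Estimates (II): Decay and Higher Order Estimates}

The remaining arguments follow familiar lines; compare \cite{HL,FLW,CL}. By Proposition
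\ref{bound}, \eqref{V}, \eqref{dc} and \eqref{divu}, for every $p<\infty$
\begin{equation}\label{W1p}
\|V\|_{H^1}+\|u\|_{W^{1,p}}\le C_p(1+A),\qquad\text{and}\qquad A\le C\ \text{ for }t\ge1 .
\end{equation}

\begin{lemma}\label{dec}
If \eqref{nd} holds, then \eqref{decay} holds for $1\le t\le T$, with constants as in
Theorem \ref{main}.
\end{lemma}

\begin{proof}
Here constants may depend on $\ol\rho=\ol{\rho_0}$. Let $y=\|\rho-\ol\rho\|_2$ and
\[
\cE=\int\Big(\frac12\rho|u|^2
+\frac{\rho^\gamma-\ol\rho^{\,\gamma}-\gamma\ol\rho^{\,\gamma-1}(\rho-\ol\rho)}{\gamma-1}\Big).
\]
By \eqref{id}, $\cE'=-\cD$. Since $\rho\le C$, the energy $\cE$ is comparable to
$\|\sqrt\rho\,u\|_2^2+y^2$. Lemma \ref{coer} gives $\|u\|_{H^1}^2\le C\cD$, so that
$\cE\le C(\cD+y^2)$.

Solve $\Delta\psi=\rho-\ol\rho$ with $\p_n\psi=0$. Then $\na\psi\in\cT$,
$\|\na\psi\|_{H^1}\le Cy$ and $\|\na\psi_t\|_2\le\|\rho u\|_2$. The quantity
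$I=\int\rho u\cdot\na\psi$ satisfies $|I|\le C\cE$. By \eqref{weak},
\[
I'=\int(P-\ol\rho^{\,\gamma})(\rho-\ol\rho)-Q(u,\na\psi)
+\int\rho u\cdot(\na\psi_t+u\cdot\na\na\psi)\ge cy^2-C\cD .
\]
For small $\kappa>0$, the function $\cE-\kappa I$ is therefore comparable to $\cE$, and
$(\cE-\kappa I)'\le-c\cE$. Hence $\cE\le Ce^{-ct}$. For $t\ge1$, \eqref{weak} with $\phi=u$
and \eqref{W1p} give
\[
\cD=-\int\rho\dot u\cdot u+\int(P-\ol\rho^{\,\gamma})\div u\le C\cE^{1/2}.
\]
This proves \eqref{decay} for $p\le2$. For $p>2$, interpolate with the bound
$\|\rho\|_\infty+\|\na u\|_{2p}\le C$.
\end{proof}

\begin{lemma}\label{high}
Let $q>2$. With $C$ now depending also on $q$ and on upper bounds for $T$ and
$\|\rho_0\|_{W^{1,q}}$,
\begin{equation}\label{hi}
\begin{aligned}
&\sup_{[0,T]}\big(\|\rho\|_{W^{1,q}}+\|\rho_t\|_2+t\|u\|_{H^2}^2\big)
+\int_0^T\big(\|u\|_{W^{2,q}}^{1+1/q}+t\|u\|_{W^{2,q}}^2+t\|u_t\|_{H^1}^2\big)dt\\
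&\qquad+\int_0^T\big(\|u\|_{H^2}^2+\|\sqrt\rho\,u_t\|_2^2+\|(\rho u)_t\|_2^2\big)dt\le C .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Fix $s$ with $1-\frac2q<s<\frac{q-1}{q+1}$, and put $f=1+A+A^{1-s}B^s$. The lower bound on
$s$ allows us to interpolate $L^q$ between $L^2$ and a finite $L^p$, which gives
$\|\rho w\|_q\le CA^{1-s}B^s$. So $\|V\|_{W^{1,q}}\le Cf$ by \eqref{ell} and \eqref{W1p}.
By \eqref{low}, $t^{s/2}f$ is bounded in $L^2(0,T)$. The upper bound on $s$ and H\"older's
inequality then give
\begin{equation}\label{f}
\int_0^T\big(f^{1+1/q}+tf^2\big)dt\le C .
\end{equation}
From $\div u=(G+P)/\nu$ we have $|\na\div u|\le C|\na G|+C(1+|G|)|\na\rho|$. Hence, by
\eqref{dc},
\begin{equation}\label{W2}
\|u\|_{W^{2,q}}\le Cf(1+\|\na\rho\|_q),\qquad \|u\|_{H^2}\le C(1+A)(1+\|\na\rho\|_q).
\end{equation}

The function $\Psi=2\mu\rho+\rho^{\beta+1}/(\beta+1)$ satisfies $\na\Psi=\nu\na\rho$ and
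$\Psi_t+u\cdot\na\Psi=-\rho(G+P)$. Take the gradient of this equation and test it with
$|\na\Psi|^{q-2}\na\Psi$. For $y=e+\|\na\Psi\|_q$, Lemma \ref{bkm} and \eqref{W2} give
\[
y'\le C(f+\|\na u\|_\infty)\,y\le Cf\log(fy)\,y .
\]
By \eqref{f}, $f$ and $f\log f$ are bounded in $L^1(0,T)$. Gronwall's inequality for
$\log y$ shows that $\|\na\rho\|_q\le C$.

The bounds on $u$ in \eqref{hi} now follow from \eqref{W2}, \eqref{f} and \eqref{low}.
For the time derivatives, use $\rho_t=-\div(\rho u)$ and $u_t=w-b\cdot\na u$. With
\eqref{sob} and \eqref{W1p}, these give
\[
\|\rho_t\|_2\le C,\qquad \|\sqrt\rho\,u_t\|_2+\|(\rho u)_t\|_2\le C(1+A),\qquad
\|u_t\|_{H^1}\le B+C\|u\|_{W^{2,q}} . \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proposition}\label{glob}
For data as in Lemma \ref{local}, the solution exists for all time and satisfies
\eqref{reg} for every $T<\infty$.
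\end{proposition}

\begin{proof}
Suppose that the maximal existence time $T^*$ is finite. We let constants depend on the
data and on $T^*$. Lemma \ref{high} with $q=4$ bounds $\int_0^{T^*}\|\div u\|_\infty dt$,
so $\rho$ stays bounded away from zero. On $[T^*/2,T^*)$ it also bounds
$\|\rho\|_{W^{1,4}}$ and $\|u\|_{H^2}$, and $B$ is square integrable there by \eqref{low}.
On that interval, \eqref{W2} and \eqref{ell} with $k=1$ give
$\|u\|_{W^{2,4}}+\|G\|_{H^2}\le C(1+B)$. Differentiate the mass equation twice and use
$\div u=(G+P)/\nu$:
\[
\frac d{dt}\|\na^2\rho\|_2
\le C\big(\|\na u\|_\infty\|\na^2\rho\|_2+\|\na^2u\|_4+\|\na^2\div u\|_2\big)
\le C(1+B)(1+\|\na^2\rho\|_2).
\]
So $\|\rho\|_{H^2}$ is bounded as well. Lemma \ref{local} then continues the solution past
$T^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Choose smooth, positive, axisymmetric $\rho_0^j\to\rho_0$ in $W^{1,q}$.
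There are also smooth $u_0^j\in\cT$ that satisfy \eqref{bc} and converge to $u_0$ in $H^1$.
To see this, first approximate $u_0$ by a smooth $v\in\cT$. The second condition in
\eqref{bc} prescribes $\p_rv_\theta$ and $\p_rv_z$ at $r_0=1,2$ in terms of the boundary
values of $v$. We can enforce it by adding to $v_\theta$ and $v_z$ terms
$(r-r_0)\chi((r-r_0)/\ell)\,g(z)$, where $\chi$ is a cutoff equal to one near zero. These
terms vanish on $\p\Omega$, and they tend to zero in $H^1$ as $\ell\to0$.

Let $(\rho^j,u^j)$ be the global solutions given by Proposition \ref{glob}. They satisfy
\eqref{low} and \eqref{hi} uniformly in $j$. By the Aubin--Lions lemma, along a
subsequence and for all $0<t_0<T<\infty$,
\[
\rho^j\to\rho\ \text{ in }C(\ol\Omega\times[0,T]),\qquad
u^j\to u\ \text{ in }C([t_0,T];H^1)\cap L^2(0,T;H^1).
\]
Also $u^j\rightharpoonup u$ in $L^2(0,T;H^2)$, and $\rho^ju^j\rightharpoonup\rho u$ in
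$H^1(0,T;L^2)$. Hence the limit solves \eqref{ns}--\eqref{bc}, inherits \eqref{hi}, and has
$\rho u\in C([0,T];L^2)$. The field $\na\rho$ solves a linear transport equation with
velocity in $L^1(0,T;W^{1,\infty})$, source in $L^1(0,T;L^q)$ and initial value in $L^q$.
Therefore $\rho\in C([0,T];W^{1,q})$, and \eqref{class} holds. The estimates \eqref{up}
and \eqref{decay} pass to the limit from Proposition \ref{bound} and Lemma \ref{dec}.

\emph{Uniqueness.} We use a time-weighted energy argument of the kind found in
\cite{Ge,DM}. Let $(\rho_i,u_i)$, $i=1,2$, be two solutions in the class \eqref{class}
with the same data, and put $\varrho=\rho_1-\rho_2$ and $v=u_1-u_2$. From
$\varrho_t+\div(\varrho u_2)=-\div(\rho_1v)$ and \eqref{sob},
\[
\frac d{dt}\|\varrho\|_2\le C\|\na u_2\|_\infty\|\varrho\|_2+C\|v\|_{H^1},
\qquad\text{so}\qquad \|\varrho(t)\|_2^2\le Ct\int_0^t\|v\|_{H^1}^2ds .
\]
Test the difference of the momentum equations with $v$. With $Q$ formed from $\rho_1$, and
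$\dot u_2=\p_tu_2+u_2\cdot\na u_2$, we get
\begin{align*}
\frac12\frac d{dt}\|\sqrt{\rho_1}\,v\|_2^2+Q(v)
={}&-\int(\rho_1v\cdot\na u_2+\varrho\dot u_2)\cdot v\\
&+\int\big(\rho_1^\gamma-\rho_2^\gamma-(\rho_1^\beta-\rho_2^\beta)\div u_2\big)\div v .
\end{align*}
The powers $\rho^\beta$ and $\rho^\gamma$ are Lipschitz on bounded sets. By Lemma
\ref{coer} and Young's inequality, the function
$y=\|\sqrt{\rho_1}\,v\|_2^2+c\int_0^t\|v\|_{H^1}^2ds$ satisfies, for small $c>0$,
\[
y'\le C\big(1+\|\na u_2\|_\infty+t\|\na u_2\|_\infty^2+t\|\dot u_2\|_4^2\big)y .
\]
The coefficient is integrable on $(0,T)$ by \eqref{class}. As $t\to0$, the field $v$ stays
bounded in $L^2$, and $\rho_1v=\rho_1u_1-\rho_2u_2-\varrho u_2\to0$ in $L^2$. Thus
$y(0+)=0$. Gronwall's inequality gives $v=0$, and then $\varrho=0$.
\end{proof}

\end{document}
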